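\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\coo}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Monodromy Groups of Projections of Smooth Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the monodromy groups of the indecomposable projections of large degree $n$ of smooth complex plane curves, with no generality assumption on the curve or on the centre. They are exactly $S_n$, $A_n$ and, for $n$ prime, the cyclic and dihedral groups. Consequently, only finitely many simple groups other than the cyclic and alternating ones are composition factors of monodromy groups of projections of smooth hypersurfaces, of all degrees and dimensions. The proof rests on a bound of Castelnuovo type for arbitrary irreducible curves in $\PP^r$. If a curve of large degree $d$ has an indecomposable projection from a disjoint centre, and the monodromy group is not cyclic, dihedral or a Cameron group, then the geometric genus is less than $d^{2-\eta}$, where $\eta>0$ is an absolute constant.
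\end{abstract}

\maketitle

\section{Introduction}

Which permutation groups arise when a projective curve is projected onto a line? For a general centre of projection the answer is the uniform position principle~\cite{harris}: the projection is \emph{uniform}, meaning that its monodromy is the whole symmetric group. Pirola and Schlesinger~\cite{ps} proved that the non-uniform centres have codimension at least two in the Grassmannian, so that a plane curve has finitely many of them. Cukierman~\cite{cukierman} had shown that a general plane curve has none outside the curve. Both results have been extended to hypersurfaces~\cite{ccm,cifani}.

Much less is known about the groups that occur at the remaining centres. Miura and Yoshihara~\cite{my,miura,yoshihara} treated smooth plane curves of degree at most five. In every degree, a projection of a smooth plane curve that is a Galois covering is cyclic~\cite{yoshihara}. To our knowledge there has been no classification beyond these cases.

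In this paper we solve the problem for all indecomposable coverings of large degree that occur in a projection of a smooth plane curve.

\begin{thm}\label{plane}
There is an integer $n_0$ with the following property. Let $C\subset\PP^2$ be a smooth curve and let $x$ be any point of $\PP^2$. Suppose that the projection from $x$ factors as
$$C\longrightarrow Y\longrightarrow Z\longrightarrow\PP^1,$$
where $Y\to Z$ is indecomposable of degree $n\geq n_0$ and the other two maps may be isomorphisms. Then the monodromy group of $Y\to Z$ is $S_n$ or $A_n$, or else $n$ is prime and the group is cyclic or dihedral.

Conversely, each of these groups is the monodromy group of a projection of a smooth plane curve from a point outside the curve, and of one from a point on the curve.
\end{thm}

The next statement has no restriction on the degree.

\begin{corollary}\label{factors}
There is a finite set $\mathcal E$ of finite simple groups such that, for every smooth hypersurface $X\subset\PP^r$, $r\geq2$, and every $x\in\PP^r$, each composition factor of the monodromy group of the projection of $X$ from $x$ is cyclic, alternating, or a member of $\mathcal E$.
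\end{corollary}

The set $\mathcal E$ is not empty: it contains the Mathieu groups $M_{23}$ and $M_{24}$. We do not determine it, nor do we compute $n_0$.

Corollary~\ref{factors} has the form of the conjecture of Guralnick and Thompson~\cite{gt} on coverings of $\PP^1$ of bounded genus, whose proof was completed by Frohardt and Magaard~\cite{fm}. There one shows that a group of Lie type needs more ramification than the Riemann--Hurwitz formula allows. A projection of a smooth plane curve has about $n^2$ ramification points, and the obstruction we find is the opposite one: a small monodromy group does not permit so much ramification. This obstruction applies to curves with any singularities, in any projective space. In the statement, a \emph{Cameron group} of type $(m,a,l)$ is a group between $A_m^l$ and $S_m\wr S_l$, acting on $l$-tuples of $a$-subsets of $\{1,\dots,m\}$, with $m\geq5$ and $1\leq a\leq m/2$.

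\begin{thm}\label{genus}
There are absolute constants $\eta>0$, $c_0$ and $n_1$ with the following property. Let $C\subset\PP^r$ be an irreducible nondegenerate curve of degree $d$ and geometric genus $g$. Suppose that projection from an $(r-2)$-plane induces an indecomposable covering of degree $n\geq n_1$, and that
$$g\geq (d-n+1)\,n^{2-\eta}.$$
Then the monodromy group is cyclic or dihedral of prime degree, or is a Cameron group of type $(m,a,l)$ with $a,l\leq c_0$.
\end{thm}

For a centre disjoint from $C$ the hypothesis reads $g\geq d^{2-\eta}$. It holds, for instance, for all smooth hypersurface sections of large degree of a fixed smooth surface. Both theorems are deduced from a result on splitting fields.

\begin{thm}\label{span}
The constants $\eta,c_0,n_1$ can be chosen so that the following holds. Let $K$ be a field containing $\CC$, and let $L$ be the splitting field of a polynomial over $K$ of degree $n\geq n_1$ with primitive Galois group $G$. Suppose $G$ is neither cyclic nor dihedral of prime degree, nor a Cameron group with $a,l\leq c_0$. Then $L$ is spanned over $K$ by the monomials of degree at most $n^{1-\eta}$ in the roots.
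\end{thm}

Products of conjugates are used to bound scrollar invariants in~\cite{cvz}. For the scrollar invariants $e_1\leq\dots\leq e_{n-1}$ of an indecomposable covering of $\PP^1$, Vakil and Vemulapalli~\cite{vv} prove $e_{i+j}\leq e_i+e_j$, whence $e_{n-1}\leq(n-1)e_1$. For the groups of Theorem~\ref{span} we obtain $e_{n-1}\leq n^{1-\eta}e_1$.

The proof follows the principle of Castelnuovo theory~\cite{harris} that a finite set which is hard to interpolate lies on a curve of small degree. Our finite set is the Galois orbit of the vector of all $n$ roots, and we study the scheme defined by its equations of low degree. In Section~\ref{three} we treat the case where this scheme is a curve. The Galois group then acts on a curve of very small genus, and Hurwitz's bound on automorphisms applies. In Section~\ref{four} we show that the tangent space of the scheme has bounded dimension. The tools are the O'Nan--Scott theorem and the complex Sylvester--Gallai theorem. In Section~\ref{five} we reduce to the case of a curve by adjoining a bounded number of roots, and prove Theorems~\ref{span} and~\ref{genus}. Section~\ref{six} deals with smooth plane curves, and Section~\ref{seven} contains the examples.

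All varieties are complex unless another ground field is named. The classification of finite simple groups is used through the results quoted in Theorem~\ref{groups} and in Section~\ref{four}.

\section{Preliminaries}\label{prel}

A \emph{covering} is a nonconstant morphism $\pi:Y\to Z$ of smooth irreducible projective curves. Its monodromy group is the Galois group of the Galois closure of $\CC(Y)/\CC(Z)$, acting on the sheets. Intermediate curves correspond to block systems, so $\pi$ is indecomposable exactly when the group is primitive. We write $R(Y/Z)$ for the degree of the ramification divisor. Then $\deg\pi_*\coo_Y=-R(Y/Z)/2$.

\begin{thm}\label{groups}
Let $G$ be a primitive permutation group of degree $n$.
\begin{enumerate}
\item {\rm(O'Nan--Scott, see \cite[Chapter 4]{cameron})} Either $G$ is affine; or $G\subseteq S_m\wr S_l$ acting on $n=m^l$ points, with $l\geq2$; or $G$ is of diagonal type, with socle $T^l$ for a simple group $T$, $l\geq 2$ and $n=|T|^{l-1}$; or $G$ is almost simple.
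\item {\rm\cite{bls}} If $G$ is almost simple, then $|G|\leq n^7$, unless its socle is an alternating group acting on subsets or partitions, or a classical group in a subspace action.
\item {\rm\cite{maroti}} If $n>24$ and $G$ is not a Cameron group, then $|G|\leq n^{1+\log_2n}$.
\end{enumerate}
\end{thm}

We recall the subspace actions in Section~\ref{four}.

\begin{thm}[Kelly~\cite{kelly}]\label{kelly}
Let $\Sigma$ be a finite subset of a projective space over a field of characteristic zero. If the line joining any two points of $\Sigma$ contains a third, then $\Sigma$ lies in a plane.
\end{thm}

Kelly works over $\CC$. The general case follows by embedding in $\CC$ the field generated by the coordinates of the points.

The next lemma is how the cyclic and dihedral groups will be recognized. It uses the argument behind Jordan's theorem on finite linear groups.

\begin{lemma}\label{jordan}
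Let $G$ be primitive of degree $n$, and let $U$ be a faithful complex representation of $G$. Let $\sigma\in G$ have order $\mu$, and put $\zeta=\exp(2\pi i/\mu)$. Suppose that the eigenvalues of $\sigma$ on $U$ are among the $\zeta^a$ with $|a|\leq e$, where $e\geq1$ and $\mu\geq100e\sqrt n$. Then $n$ is prime and $G$ is cyclic or dihedral.
\end{lemma}

\begin{proof}
For an invariant Hermitian product, the operator norm of $\sigma-1$ is less than $1/2$. By a theorem of Frobenius, any two elements of a finite unitary group with this property commute~\cite[Chapter 14]{isaacs}. Thus the conjugates of $\sigma$ generate a nontrivial abelian normal subgroup. As $G$ is primitive, this subgroup is elementary abelian and regular. Hence $\mu$ is a prime $p$ and $n$ is a power of $p$. Since $p>\sqrt n$, we have $n=p$ and $G=\mathbb F_p\rtimes M$ with $M\subseteq\mathbb F_p^*$. Moreover $2e^2<p$.

Let $I$ be the set of integers $a\in[-e,e]$ such that $\zeta^a$ is an eigenvalue of $\sigma$. Its image in $\mathbb F_p$ is stable under $M$. Choose $a\in I$ with $|a|$ maximal, so $a\neq0$. Given $u\in M$, take $b,c\in I$ with $b\equiv ua$ and $c\equiv u^{-1}a$. Then $bc\equiv a^2$ modulo $p$, hence $bc=a^2$. It follows that $|b|=|a|$, so $u=\pm1$.
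\end{proof}

Finally we need a classical interpolation result. More general versions are in~\cite{cp}.

\begin{lemma}\label{interpolation}
Let $M=K(\varphi_1,\dots,\varphi_s)$ be a finite extension of fields of characteristic zero. Suppose that $\varphi=(\varphi_1,\dots,\varphi_s)$ is an isolated common zero of a set of polynomials over $K$ of degree at most $a$. Then $M$ is spanned over $K$ by the monomials of degree at most $sa$ in the $\varphi_i$.
\end{lemma}

\begin{proof}
Taking general linear combinations, we may assume that the set consists of $s$ polynomials $Q=(Q_1,\dots,Q_s)$. The conjugates of $\varphi$ are isolated zeros of $Q$ in $\overline K^s$, and $M\otimes_K\overline K$ is the algebra of functions on them. So it suffices to find a polynomial of degree at most $sa$ with value $1$ at a given conjugate and $0$ at the others. Only finitely many elements of $\overline K$ are involved, so we may work over $\CC$.

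Write $Q_i(x)-Q_i(y)=\sum_jA_{ij}(x,y)(x_j-y_j)$ with $\deg A_{ij}<a$, and put $\Delta=\det(A_{ij})$. If $Q(x)=Q(y)$ and $x\neq y$, then $\Delta(x,y)=0$. On the other hand $\Delta(y,y)$ is the Jacobian determinant $J(y)$. For a small regular value $\epsilon$, the equation $Q=\epsilon$ has solutions near each conjugate. Put
$$p_\epsilon(x)=\sum_y\frac{\Delta(x,y)}{J(y)},$$
summing over the solutions $y$ near the given conjugate. Then $p_\epsilon$ has value $1$ at these solutions and $0$ at all the others. As $\epsilon\to0$ its coefficients converge to Grothendieck residues~\cite[\S5.1]{gh}. The limit is the required polynomial.
\end{proof}

\section{Relations of low degree among the roots}\label{three}

In this section $K$ is a field containing $\CC$, and $f_1,\dots,f_n$ are the roots of a separable polynomial over $K$, which may be reducible. Let $L=K(f_1,\dots,f_n)$, let $G$ be its Galois group, and fix an integer
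$$\kappa\geq2+\log_2|G|.$$
For $S\subseteq\Omega=\{1,\dots,n\}$ put $L_S=K(f_i:i\in S)$. This is the fixed field of the pointwise stabilizer $G_S$.

\begin{defn}
Let $F_k\subseteq L$ be the $K$-span of the monomials of degree at most $k$ in the $f_i$. For an intermediate field $E$, let $\delta(E)$ be the least $k\geq1$ such that $F_k$ spans $L$ over $E$.
\end{defn}

Let $\mm$ be the kernel of the map $K[x_1,\dots,x_n]\to L$ sending $x_i$ to $f_i$, and let $J_k$ be the ideal generated by the elements of $\mm$ of degree at most $k$. Put
$$\coo_k=\bigl(K[x_1,\dots,x_n]/J_k\bigr)_{\mm},\qquad T_k=\operatorname{Der}_K(\coo_k,L).$$
The group $G$ acts on $\coo_k$ by permuting the variables, and induces the Galois action on the residue field $L$. Since $L/K$ is separable, $\dim_LT_k$ is the embedding dimension of $\coo_k$. We identify $T_k$ with the space of $K$-linear maps $\partial:F_k\to L$ such that
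$$\partial(\alpha\beta)=\alpha\,\partial\beta+\beta\,\partial\alpha\qquad\text{for }\alpha\in F_a,\ \beta\in F_b,\ a+b\leq k.$$
Such a map is determined by the $\partial f_i$. In particular $T_{k+1}\subseteq T_k$.

\begin{lemma}\label{closure}
Let $S\subseteq\Omega$ have $s$ elements, let $\alpha\in F_a$, and suppose $[L_S(\alpha):L_S]\leq\rho$. Let $m$ be a real number with $1\leq m\leq n$, and let
$$k\geq sm+a\rho\,(n/m)^s.$$
If $\partial\in T_k$ kills $f_i$ for all $i\in S$, then it kills $\alpha$.
\end{lemma}

\begin{proof}
Adjoining the $f_i$, $i\in S$, one at a time gives a $K$-basis of $L_S$ consisting of the monomials $\prod f_i^{b_i}$ with $b_i<\nu_i$, where $\nu_i\leq n$. Let $A$ be the span of those with all $b_i<m$. Then $\dim A\geq(m/n)^s[L_S:K]$. Counting dimensions, we find a relation
$$\sum_{b=0}^{t}c_b\alpha^b=0,\qquad c_b\in A,\quad c_t\neq0,\quad t\leq\rho\,(n/m)^s.$$
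Choose one with $t$ minimal. Then $t\geq1$ and $\sum bc_b\alpha^{b-1}\neq0$. The bound on $k$ allows us to apply the Leibniz rule to every term. Since $\partial$ kills $A$, we obtain $\partial\alpha=0$.
\end{proof}

\begin{lemma}\label{trace}
Let $f$ be one of the roots, put $E=K(f)$, and suppose $j=\delta(E)\leq n$. If $k\geq4\sqrt{jn}$, then the map $\partial\mapsto\partial f$ is injective on $T_k$.
\end{lemma}

\begin{proof}
Let $T'$ be the kernel. By Lemma~\ref{closure}, with $s=\rho=1$, $a=3j$ and $m=\sqrt{jn}$, every element of $T'$ kills $E\cap F_{3j}$.

The group $H=\operatorname{Gal}(L/E)$ acts semilinearly on $T'$ by $\partial\mapsto h\partial h^{-1}$. By Galois descent, $T'$ is spanned by elements $\partial$ that commute with $H$. We show that such a $\partial$ is zero. Write $\Tr$ for the trace of $L/E$. For $\alpha\in F_{2j}$ and $\beta\in F_j$ we have $\Tr(\alpha\beta)\in E\cap F_{3j}$, so
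$$\Tr(\beta\,\partial\alpha)+\Tr(\alpha\,\partial\beta)=\partial\Tr(\alpha\beta)=0.$$
Suppose $\sum c_b\alpha_b=0$ with $c_b\in E$ and $\alpha_b\in F_{2j}$. For all $\beta\in F_j$ we get
$$\Tr\Bigl(\beta\sum c_b\,\partial\alpha_b\Bigr)=-\Tr\Bigl(\partial\beta\sum c_b\alpha_b\Bigr)=0.$$
As $F_j$ spans $L$ over $E$, this gives $\sum c_b\,\partial\alpha_b=0$. Hence the restriction of $\partial$ to $F_{2j}$ extends to an $E$-linear endomorphism of $L$. The extension satisfies the Leibniz rule on $F_j\times F_j$, hence on $L\times L$. It is therefore a derivation of the separable extension $L/E$, and so it vanishes.
\end{proof}

Applied to all $n$ roots, Lemma~\ref{interpolation} would lose a factor $n$. We avoid this by passing to about $\log|G|$ generators. For a tuple $\Phi$ of $s$ elements of $L$, let $V(\Phi)\subseteq\mathbb A^s_K$ be the scheme defined by all polynomials over $K$ of degree at most $\kappa$ that vanish at $\Phi$. Let $T(\Phi)\subseteq L^s$ be its tangent space at the $L$-point $\Phi$.

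\begin{lemma}\label{few}
Let $k\geq1$ and let $f$ be one of the roots. There is a tuple $\Phi$ of at most $4\kappa-4$ elements of $F_k$, one of which is $f$, such that:
\begin{enumerate}
\item every $\alpha\in F_k$ satisfies a relation $A(\Phi)\alpha=B(\Phi)$, where $A$ and $B$ are polynomials over $K$ of degree less than $\kappa$ and $A(\Phi)\neq0$;
\item every vector of $T(\Phi)$ is of the form $\partial\Phi$ with $\partial\in T_k$.
\end{enumerate}
Consequently, if $T_k=0$, then $\delta(K)\leq4\kappa^2k$.
\end{lemma}

\begin{proof}
Choose $\alpha_1,\dots,\alpha_s\in F_k$, with $s$ maximal, whose $2^s$ squarefree products are linearly independent over $K$. Then $s\leq\kappa-2$. By maximality every $\alpha\in F_k$ satisfies a relation $A\alpha=B$, where $A$ and $B$ are linear combinations of these products with coefficients not all zero. Independence forces $A\neq0$. Thus (1) holds for $\Phi_0=(f,\alpha_1,\dots,\alpha_s)$ and for every tuple containing it. It follows that, for tuples $\Phi_0\subseteq\Phi\subseteq\Phi'$ in $F_k$, the projection $T(\Phi')\to T(\Phi)$ is injective.

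Start from $\Phi_0$. As long as adjoining some three elements of $F_k$ lowers the dimension of the tangent space, adjoin them. This happens at most $\kappa-1$ times. We end with a tuple $\Phi$ of length at most $4(\kappa-1)$ such that $T(\Phi')\to T(\Phi)$ is bijective whenever $\Phi'$ has at most three further entries.

Given $v\in T(\Phi)$ and $\alpha\in F_k$, define $\partial\alpha$ as the last coordinate of the unique lift of $v$ to $T(\Phi,\alpha)$. The lift of $v$ to $T(\Phi,\alpha,\beta,\gamma)$ is then $(v,\partial\alpha,\partial\beta,\partial\gamma)$. The relations $\gamma=c\alpha+\beta$ with $c\in K$, and $\gamma=\alpha\beta$, have degree at most $\kappa$. They show that $\partial$ is $K$-linear and satisfies the Leibniz rule. Taking for $\alpha$ an entry of $\Phi$ shows that $\partial\Phi=v$. This proves (2).

If $T_k=0$, then $\Phi$ is isolated in $V(\Phi)$. It generates $L$ by (1), so Lemma~\ref{interpolation} gives the last assertion.
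\end{proof}

\begin{lemma}\label{curve}
Suppose that $\partial\mapsto\partial f$ is injective on $T_k$ for one of the roots $f$, and that $\delta(K)>4\kappa^2k$. Then $\coo_k$ is a discrete valuation ring. Moreover, if $\Phi'$ is obtained from the tuple $\Phi$ of Lemma~\ref{few} by adjoining at most three elements of $F_k$, then $V(\Phi')$ is a smooth curve at $\Phi'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{few}, the coordinate corresponding to $f$ is injective on $T(\Phi')$. By Lemma~\ref{interpolation} and the hypothesis on $\delta(K)$, the point $\Phi'$ is not isolated in $V(\Phi')$. Hence $V(\Phi')$ is a smooth curve at $\Phi'$. After extending scalars to $L$, its completed local ring there is $L[[\tau]]$, where the coordinate corresponding to $f$ is $f+\tau$.

For $\alpha\in F_k$ let $\lambda(\alpha)\in L[[\tau]]$ be the expansion of the last coordinate on $V(\Phi,\alpha)$. Its constant term is $\alpha$. The projections between our curves preserve $\tau$, so the last three coordinates on $V(\Phi,\alpha,\beta,\gamma)$ have expansions $\lambda(\alpha),\lambda(\beta),\lambda(\gamma)$. As in the previous proof, $\lambda$ is $K$-linear, $\lambda(1)=1$, and $\lambda(\alpha\beta)=\lambda(\alpha)\lambda(\beta)$ whenever $\alpha,\beta,\alpha\beta\in F_k$.

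Therefore $x_i\mapsto\lambda(f_i)$ defines a $K$-algebra homomorphism $\coo_k\to L[[\tau]]$. Let $f=f_i$ and let $p$ be its minimal polynomial. The element $p(x_i)\in\mm$ is sent to $p(f+\tau)\neq0$, so it is not nilpotent in $\coo_k$. Thus $\coo_k$ has positive dimension. Its embedding dimension is at most one, so it is a discrete valuation ring.
\end{proof}

We now compare the curves obtained for two values of $k$. The smaller value bounds the genus from above, and the larger one bounds the order of the group from below.

\begin{prop}\label{hurwitz}
Suppose that $\partial\mapsto\partial f$ is injective on $T_k$ for one of the roots $f$, and that $\delta(K)>1376\,\kappa^4k$. Then there are an integer $e\geq1$ and an element $\sigma\in G$ of order $\mu\geq100ek$, whose eigenvalues on the complex span of $f_1,\dots,f_n$ are among the numbers $\exp(2\pi ia/\mu)$ with $|a|\leq e$.
\end{prop}

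\begin{proof}
Put $q=4\kappa^2k$ and $k'=86q$, so that $\delta(K)>4\kappa^2k'$. By Lemma~\ref{curve}, both $\coo_k$ and its quotient $\coo_{k'}$ are discrete valuation rings. They are therefore the same ring $\coo$. Its fraction field $\cf$ is a function field in one variable over $K$, on which $G$ acts faithfully. Let $R_m\subset\coo$ be the image of the polynomials of degree at most $m$. For $m\leq k'$ the residue map $R_m\to F_m$ is a $G$-equivariant bijection. In particular
\begin{equation}\label{upper}
\dim_KR_{k'}\leq|G|.
\end{equation}

Let $K_1$ be the algebraic closure of $K$ in $\cf$. Let $W$ be the smooth projective curve over $K_1$ with function field $\cf$, and let $\gamma$ be its genus. Let $D$ be the least effective divisor with $x_1,\dots,x_n\in H^0(W,D)$, and let $e\geq1$ be its degree over $K_1$. A general $K$-linear combination $\ell$ of the $x_i$ has polar divisor $D$. Hence $[\cf:K(\ell)]=e[K_1:K]$.

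\emph{We claim that $R_q$ spans $\cf$ over $K(\ell)$.} Take $\Phi\subset F_k$ as in Lemma~\ref{few}, and let $\widetilde\Phi$ be its lift to $R_k$. Since $\kappa k\leq k'$, every relation of degree at most $\kappa$ among elements of $F_k$ holds also among their lifts. By Lemma~\ref{few}(1), $\widetilde\Phi$ generates $\cf$ over $K$. Let $\Phi'$ consist of $\Phi$ and the residue of $\ell$. Then $(\widetilde\Phi,\ell)$ is a point of $V(\Phi')$ with residue field $\cf$, and it specializes to $\Phi'$. By Lemma~\ref{curve} it is the generic point of a one-dimensional component of $V(\Phi')$. So, when we substitute $\ell$ for the last variable in the equations of $V(\Phi')$, we obtain equations over $K(\ell)$ with $\widetilde\Phi$ as an isolated zero. Lemma~\ref{interpolation} now proves the claim.

Multiplying a basis of $\cf/K(\ell)$ contained in $R_q$ by powers of $\ell$, we get
\begin{equation}\label{lower}
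\dim_KR_m\geq e\,[K_1:K]\,(m-q+1)\qquad\text{for all }m\geq q.
\end{equation}
For $m$ large, $R_m\subseteq H^0(W,mD)$ and the latter has dimension $me+1-\gamma$ over $K_1$. Hence $\gamma-1<eq$. Let $N\subseteq G$ be the subgroup acting trivially on $K_1$. Its index is at most $[K_1:K]$. From \eqref{upper} and \eqref{lower} with $m=k'$ we obtain
$$|N|\geq85eq>84(\gamma-1).$$

Now regard $W$ as a curve over $\overline{K_1}$. The group $N$ acts faithfully on it, so $\gamma\leq1$ by Hurwitz's bound. The support of $D$ is a nonempty $N$-stable set of at most $e$ points. If $\gamma=1$, the stabilizer of a point has order at most $6$, so $|N|\leq6e$, which is false. Thus $\gamma=0$. As $|N|>60$, the group $N$ is cyclic or dihedral. It has a cyclic subgroup of order $\mu\geq42eq\geq100ek$.

Choose a coordinate $z$ on $W$ and a generator $\sigma$ of this subgroup with $\sigma(z)=\exp(2\pi i/\mu)z$. Since $e<\mu$, the divisor $D$ is supported at $0$ and $\infty$. The elements of $R_1$ are therefore Laurent polynomials in $z$ with exponents in $[-e,e]$. As $R_1\cong F_1$, the assertion about eigenvalues follows.
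\end{proof}

\section{The tangent space has bounded dimension}\label{four}

We keep the notation of Section~\ref{three}.

\begin{prop}\label{bounded}
There is an absolute constant $c$ with the following property. If $G$ is primitive of sufficiently large degree $n$, does not contain $A_n$, and $k=\lceil n^{49/50}\rceil$, then $\dim_LT_k\leq c$.
\end{prop}

For $i\in\Omega$ let $\xi(i)$ be the linear form $\partial\mapsto\partial f_i$ on $T_k$. These forms span the dual of $T_k$. Lemma~\ref{closure}, with $a=1$, $\rho=n^{3/4}$ and $m=n^{47/48}$, gives for large $n$:

\begin{enumerate}
\item[$(*)$] \emph{If $|S|\leq6$ and the $G_S$-orbit of $i$ has at most $n^{3/4}$ points, then $\xi(i)$ is a linear combination of the $\xi(j)$, $j\in S$.}
\end{enumerate}

We first give three ways of bounding the span of these forms.

\begin{lemma}\label{criteria}
Let $G$ be primitive and let $k=\lceil n^{49/50}\rceil$, with $n$ large.
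\begin{enumerate}
\item If $|G|\leq n^b$ for a fixed integer $b$, then $\dim T_k<2b$.
\item If the stabilizer of a point preserves a nonempty set of at most $n^{3/4}$ other points, then $\dim T_k\leq1$.
\item Let $\Pi$ be an abelian group and let $\omega:\Pi\to\Omega$ be a map. Suppose that, for all $u,v\in\Pi$, the forms $\xi(\omega(u\pm v))$ lie in the span of $\xi(\omega(0))$, $\xi(\omega(u))$ and $\xi(\omega(v))$. Then the forms $\xi(\omega(u))$, $u\in\Pi$, span a space of dimension at most $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\xi(i_1),\dots,\xi(i_t)$ are independent. Then $f_{i_1},\dots,f_{i_t}$ satisfy no nonzero polynomial relation over $K$ of degree at most $k$, because the differential of a relation of least degree would be a nontrivial linear relation among these forms. Hence $(k/t)^t\leq\binom{k+t}{t}\leq|G|$. For $t=2b$ and $n$ large this is impossible.

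(2) The stabilizer has an orbit of length at most $n^{3/4}$ on the other points. The corresponding orbital digraph is strongly connected, since $G$ is finite and primitive. By $(*)$, $\xi(j)$ is a multiple of $\xi(i)$ for each of its arcs $(i,j)$.

(3) Let $\bar\xi_u$ be the class of $\xi(\omega(u))$ modulo $\xi(\omega(0))$. Suppose $\bar\xi_u$ and $\bar\xi_v$ are independent. Then $\bar\xi_{u+v}$ lies in their span. It is not a multiple of $\bar\xi_u$, because $\bar\xi_v$ lies in the span of $\bar\xi_{u+v}$ and $\bar\xi_u$. Likewise it is not a multiple of $\bar\xi_v$. So the points of projective space defined by the nonzero $\bar\xi_u$ satisfy the hypothesis of Theorem~\ref{kelly}, and the $\bar\xi_u$ span a space of dimension at most $3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounded}]
We go through the cases of Theorem~\ref{groups}. The numbers (1), (2), (3) refer to Lemma~\ref{criteria}.

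\emph{Affine groups.} Here $\Omega$ is a vector space, and an element of $G$ fixing $0,u,v$ fixes $u\pm v$. By $(*)$ we may apply (3) with $\Pi=\Omega$.

\emph{Product actions.} There are $l(m-1)\leq\sqrt n\log_2n$ points that differ from a given point in exactly one coordinate. Apply (2).

\emph{Diagonal type.} If $l=2$, then $|G|\leq2|T||\operatorname{Aut}T|\leq2n^3$, as $T$ is generated by two elements. Apply (1). If $l\geq3$, the orbits of a point under the $l$ simple factors contain at most $l|T|\leq\sqrt n\log_2n$ points in all. Their union is preserved by the stabilizer of the point. Apply (2).

For almost simple groups, (1) leaves the two exceptions in Theorem~\ref{groups}(2).

\emph{The socle is $A_m$, acting on partitions or on $a$-subsets with $2\leq a\leq m/2$.} Consider the other points obtained from a given point by applying a transposition of $S_m$. For subsets with $a\leq3$ there are at most $3m$ of them. In the remaining cases there are at most $\binom m2$, and $n\geq\binom m4$ for large $m$. The number is always $O(\sqrt n)$, so (2) applies.

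\emph{The socle $G_0$ is classical, in a subspace action.} Let the natural module $V$ have dimension $t$ over the field with $Q$ elements. For the facts on classical groups used below, see~\cite[Chapters 2, 4, 5]{kl}. If $t$ is bounded, then $|G|$ is bounded by a fixed power of $n$, and (1) applies. We may therefore assume that $t$ exceeds a large absolute constant. Then $[G:G_0]\leq2t\log_2Q=O(\log n)$. Thus an orbit of $G_S$ is at most $O(\log n)$ times as long as an orbit of $(G_0)_S$ contained in it.

After passing to orthogonal complements or to the dual space, $\Omega$ is one of the following $G_0$-orbits:
\begin{enumerate}
\item[(i)] an orbit of subspaces of dimension $a$, with $2\leq a\leq t/2$, totally singular or nondegenerate if there is a form;
\item[(ii)] in the linear case, an orbit of pairs of subspaces of dimensions $a$ and $t-a$, nested or complementary;
\item[(iii)] an orbit of points of $\PP(V)$;
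\item[(iv)] for $G_0$ symplectic and $Q$ even, the set of quadratic forms of a given type whose polar form is the symplectic form.
\end{enumerate}

In cases (i) and (ii) the order formulas give $n\geq Q^{2t-8}$. At most $Q^{t+1}$ subspaces of dimension $a$ meet a given one in codimension one. In case (i) one of these lies in $\Omega$: apply a transvection or a reflection that moves the given subspace. The only exception is a family of maximal totally singular subspaces of a hyperbolic orthogonal space. There we use the members of the family meeting the given one in codimension two, which also number at most $Q^{t+1}$. In case (ii) we keep the second subspace fixed, and replace the first by one meeting it in codimension one. In each case the stabilizer in $G$ has an orbit of other points of length $O(Q^{t+1}\log n)\leq n^{3/4}$. Apply (2).

In cases (iii) and (iv), $\Omega$ is a $G_0$-orbit in a projective space $\PP(V')$. In (iii) $V'=V$. In (iv) $V'$ is the $(t+1)$-dimensional space of quadratic forms whose polar form is a multiple of the symplectic form. We have $n\geq Q^{t-3}$, while the span of six points contains at most $Q^6$ points. Hence $(*)$ gives:
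\begin{enumerate}
\item[$(**)$] \emph{If $i\in\Omega$ lies in the projective span of $S\subseteq\Omega$ and $|S|\leq6$, then $\xi(i)$ is a linear combination of the $\xi(j)$, $j\in S$.}
\end{enumerate}

Fix $[w]\in\Omega$. There are subspaces $\Pi_1,\Pi_2\subset V'$, not containing $w$, such that $[w+u]\in\Omega$ for all $u\in\Pi_1\cup\Pi_2$, and $\langle w\rangle+\Pi_1+\Pi_2$ has codimension at most $3$. They are found as follows.
\begin{itemize}
\item In the linear case take a hyperplane not containing $w$, and the zero subspace.
\item In the other cases of (iii), choose a nondegenerate subspace of dimension at most two containing $w$. In its orthogonal complement choose two maximal totally singular subspaces with zero intersection. The vectors $w+u$ have the same norm as $w$, so they lie in its orbit by Witt's theorem.
\item In case (iv), choose two maximal totally singular subspaces for the form $w$, with zero intersection. Let $\Pi_1$ and $\Pi_2$ consist of the forms $(v,\cdot)^2$ with $v$ in the first and in the second. The Arf invariants of $w$ and $w+(v,\cdot)^2$ differ by the class of $w(v)=0$.
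\end{itemize}

The vectors $w+u\pm v$ lie in the span of $w$, $w+u$ and $w+v$. By $(**)$, criterion (3) applies to the map $u\mapsto[w+u]$ on each of $\Pi_1$ and $\Pi_2$. Finally, choose at most three points of $\Omega$ that span the image of $\Omega$ modulo $\langle w\rangle+\Pi_1+\Pi_2$. Every point of $\Omega$ lies in the span of these points and of $[w],[w+u_1],[w+u_2]$, for suitable $u_i\in\Pi_i$. By $(**)$ we conclude that $\dim T_k\leq4+4+3$.
\end{proof}

\section{Projections of curves of large genus}\label{five}

\begin{proof}[Proof of Theorem~\ref{span}]
Let $c$ be as in Proposition~\ref{bounded}. Put $\eta=2^{-c}/100$, and choose an integer $c_0>10/\eta$. Let $\kappa=2+\lceil\log_2|G|\rceil$.

We first check that $\kappa\leq n^{\eta/10}$ for large $n$. If $G$ is not a Cameron group, this follows from Theorem~\ref{groups}(3). If $G$ is a Cameron group with $a>c_0$ or $l>c_0$, then $n=\binom ma^l\geq(m/c_0)^{c_0}$ and $l\leq\log_2n$. Since $|G|\leq(m!)^l\,l!$, we get $\kappa=O(n^{1/c_0}\log^2n)$, as required. Put $B=10^4\kappa^4$. Then $B^2\leq n^\eta$ for large $n$.

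We shall apply Section~\ref{three} over the ground fields $L_S$, always with this value of $\kappa$. Let $k=\lceil n^{49/50}\rceil$. By Proposition~\ref{bounded} there is a set $S_0$ of at most $c$ indices such that the $\xi(i)$, $i\in S_0$, span the dual of $T_k$. An element of the space $T_k$ formed over $L_{S_0}$ restricts to an element of the space formed over $K$, and kills $f_i$ for $i\in S_0$. It is therefore zero. By Lemma~\ref{few},
\begin{equation}\label{start}
\delta(L_{S_0})\leq4\kappa^2k\leq B^2n^{49/50}.
\end{equation}

Next let $S\subseteq\Omega$ and $i\in\Omega$, and suppose $j=\delta(L_{S\cup\{i\}})\leq n$. We claim that
\begin{equation}\label{step}
\delta(L_S)\leq B\sqrt{jn}.
\end{equation}
Work over $L_S$, now with $k=\lceil4\sqrt{jn}\rceil$. By Lemma~\ref{trace}, $\partial\mapsto\partial f_i$ is injective on $T_k$. If \eqref{step} fails, then $\delta(L_S)>1376\,\kappa^4k$, and Proposition~\ref{hurwitz} gives an element $\sigma\in G_S$ of order $\mu\geq100e\sqrt n$. The complex span of the roots is a faithful representation of $G$, and $\sigma$ satisfies the hypothesis of Lemma~\ref{jordan} on it. So $G$ is cyclic or dihedral of prime degree, which was excluded. This proves \eqref{step}.

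Put $x(S)=\delta(L_S)/(B^2n)$. Then \eqref{start} says $x(S_0)\leq n^{-1/50}$, and \eqref{step} says $x(S)\leq x(S\cup\{i\})^{1/2}$. Remove the elements of $S_0$ one at a time. At each stage $x(S)\leq n^{-2\eta}$, so $\delta(L_S)\leq n^{1-\eta}$ and \eqref{step} can be used again. At the end we have $\delta(K)\leq n^{1-\eta}$.
\end{proof}

\begin{thm}\label{ramification}
Let $\pi:Y\to Z$ be an indecomposable covering of degree $n\geq n_1$ whose monodromy group satisfies the hypothesis of Theorem~\ref{span}. Let $\cl$ be a line bundle on $Z$ such that $\pi^*\cl$ has a section that does not come from $Z$. Then
$$R(Y/Z)\leq2n^{2-\eta}\deg\cl.$$
\end{thm}

\begin{proof}
Note that $\deg\cl\geq0$. Put $K=\CC(Z)$, and trivialize $\cl$ at the generic point. The given section becomes an element $f$ of $\CC(Y)$ that is not in $K$, so $\CC(Y)=K(f)$. A monomial of degree $a$ in the conjugates of $f$ is a regular section of the pullback of $\cl^a$ to the Galois closure. Its trace to $Y$ is a regular section of $\pi^*\cl^a$. By Theorem~\ref{span}, such traces with $a\leq n^{1-\eta}$ span $\CC(Y)$ over $K$. A basis chosen among them defines an injective map of bundles of rank $n$,
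\begin{equation}\label{inclusion}
\bigoplus_{i=1}^n\cl^{-a_i}\longrightarrow\pi_*\coo_Y,\qquad 0\leq a_i\leq n^{1-\eta}.
\end{equation}
Comparing degrees gives $R(Y/Z)/2\leq\sum a_i\deg\cl$.
\end{proof}

\begin{remark}
If $Z=\PP^1$ and $\pi_*\coo_Y=\coo\oplus\bigoplus\coo(-e_i)$, we may take $\cl=\coo(e_1)$. Then \eqref{inclusion} gives $e_{n-1}\leq n^{1-\eta}e_1$, as stated in the introduction.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{genus}]
Let $\pi:\widetilde C\to\PP^1$ be the covering induced on the normalization, and let $D$ be the base divisor of the pencil of hyperplanes through the centre. Then $\deg D=d-n$ and $\coo_{\widetilde C}(1)=\pi^*\coo(1)(D)$. Since $D\leq\pi^*\pi_*D$, the sheaf $\coo_{\widetilde C}(1)$ embeds in $\pi^*\coo(d-n+1)$. The ratios of the homogeneous coordinates generate $\CC(C)$, so one of the coordinates gives a section of this bundle that does not come from $\PP^1$. If the monodromy group were not among those listed, Theorem~\ref{ramification} would give
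$$2g-2+2n\leq2(d-n+1)\,n^{2-\eta},$$
contrary to the hypothesis.
\end{proof}

\section{Projections of smooth plane curves}\label{six}

Let $C\subset\PP^2$ be a smooth curve of degree $d$, and let $\pi:C\to\PP^1$ be the projection from a point $x$. Put $\beta=1$ if $x\in C$ and $\beta=0$ otherwise. Then $\pi$ has degree $d_x=d-\beta$, and $\pi^*\coo(1)=\coo_C(1)(-\beta x)$. Fix a factorization
$$C\longrightarrow Y\longrightarrow Z\longrightarrow\PP^1,$$
with $Y\to Z$ indecomposable of degree $n>1$, and let $N$ be the degree of $C\to Y$.

Choose coordinates $(t_0:t_1:y)$ with $x=(0:0:1)$. The equation $P$ of $C$ has degree $d_x$ in $y$, and its leading coefficient $\ell(t_0,t_1)$ is a nonzero form of degree $\beta$. Setting $t_0=1$, we regard $P$ as a polynomial in $y$ over $K=\CC(t_1)$. Let $f_1,\dots,f_{d_x}$ be its roots, with $\CC(C)=K(f_1)$, and let $G$ be its Galois group. The roots are rational sections of the pullback of $\coo(1)$ to the Galois closure. By Gauss's lemma, applied at each point of the Galois closure:
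\begin{enumerate}
\item[$(\dagger)$] \emph{The product of $\ell$ and $a$ distinct roots is a regular section of the pullback of $\coo(a+\beta)$.}
\end{enumerate}

Smoothness enters in two ways. It forces $Y\to Z$ to be highly ramified, and it controls the orbits of $G$ on pairs.

\begin{lemma}\label{extremal}
We have $R(Y/Z)=(n-1)(d+\beta)$. Furthermore, there is a line bundle on $Z$ of degree at most $2d/n$ whose pullback to $Y$ has a section that does not come from $Z$.
\end{lemma}

\begin{proof}
Let $X\to\PP^1$ be the blow up of $\PP^2$ at $x$, with exceptional curve $E$ and hyperplane class $H$. Its relative tangent bundle has class $H+E$, so it has degree $\tau=d+\beta$ on $C\subset X$.

Let $Y'$ be any intermediate curve, and let $N'$ be the degree of $C\to Y'$. Then $C$ embeds in the ruled surface $X\times_{\PP^1}Y'$. Let $T$ be the relative tangent class of this surface and $F$ a fibre. Since $T^2=0$, $T\cdot F=2$ and $T\cdot C=\tau$, we have $2C\equiv N'T+\tau F$, and so $C^2=N'\tau$. By adjunction,
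$$R(C/Y')=(C-T)\cdot C=(N'-1)\tau.$$
The first assertion now follows from $R(C/Z)=R(C/Y)+N\,R(Y/Z)$.

By $(\dagger)$, $t_0^{1-\beta}\ell f_1$ is a section of $\pi^*\coo(2)$, and it generates $\CC(C)$ over $K$. The coefficients of its characteristic polynomial over $Y$ are sections of the pullbacks of $\coo(2i)$, with $i\leq N$. They cannot all come from $Z$, since $C\to Z$ has degree greater than $N$. The pullback of $\coo(2i)$ to $Z$ has degree $2id_x/(Nn)\leq2d/n$.
\end{proof}

The next lemma adapts Fried's use of the factors of $P(u)-P(v)$ in~\cite{fried}.

\begin{lemma}\label{pairs}
The monodromy group of $Y\to Z$ is doubly transitive, or $n$ is prime.
\end{lemma}

\begin{proof}
Let $O$ be an orbit of the stabilizer $G_1$ on $\{2,\dots,d_x\}$. Let $s_a\in K(f_1)$ be the $a$-th elementary symmetric function of the roots $f_j$, $j\in O$. By $(\dagger)$, $\ell s_a$ is a section of $\pi^*\coo(a+\beta)$. Since $C$ is a smooth plane curve, this section is given by a form of degree $a+\beta$, which vanishes at $x$ if $\beta=1$. In both cases the form has degree at most $a$ in $y$. Hence
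$$\prod_{j\in O}(v-f_j)=\Psi_O(f_1,v),$$
where $\Psi_O\in K[u,v]$ has total degree $|O|$ and is monic of degree $|O|$ in $v$. It follows that
\begin{equation}\label{factorization}
\frac{P(v)-P(u)}{v-u}=\ell\,\prod_O\Psi_O(u,v).
\end{equation}
Indeed, the two sides agree for $u=f_1$, and both have degree less than $d_x=[K(f_1):K]$ in $u$.

Let $A$ be the Galois group of $P(y)-z$ over $K(z)$, where $z$ is a new variable. It contains a $d_x$-cycle, given by the inertia at $z=\infty$. Since $P$ is separable, specializing to $z=0$ identifies $G$ with a permutation subgroup of $A$. By \eqref{factorization}, a point stabilizer of $A$ has at least as many orbits as a point stabilizer of $G$. So $A$ and $G$ have the same orbits on ordered pairs, and hence the same block systems.

The curves $Y$ and $Z$ correspond to blocks $\Gamma\subset\Gamma'$. The monodromy group $G'$ of $Y\to Z$ is the group induced on the $n$ translates of $\Gamma$ inside $\Gamma'$ by the setwise stabilizer of $\Gamma'$ in $G$. Define $A'\supseteq G'$ in the same way. An element of $A$ stabilizing $\Gamma'$ agrees, on any two given points of $\Gamma'$, with an element of $G$, which must then also stabilize $\Gamma'$. Thus $A'$ and $G'$ have the same orbits on pairs.

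Now $A'$ is primitive, and a power of the $d_x$-cycle induces an $n$-cycle in $A'$. By Schur's theorem~\cite[Theorem 25.3]{wielandt}, $A'$ is doubly transitive or $n$ is prime. The same therefore holds for $G'$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{plane}]
Let $G'$ be the monodromy group of $Y\to Z$, and assume $n\geq n_1$. If Theorem~\ref{ramification} applied to this covering, Lemma~\ref{extremal} would give
$$(n-1)d\leq4d\,n^{1-\eta},$$
which is false for large $n$. So for $n$ large, $G'$ is cyclic or dihedral of prime degree, or is a Cameron group.

A Cameron group is not solvable. By Lemma~\ref{pairs} and Burnside's theorem on groups of prime degree~\cite[Theorem 11.7]{wielandt}, in the last case $G'$ is doubly transitive. This forces $a=l=1$, because a Cameron group preserves the relation of differing in exactly one coordinate and in one element of that coordinate. Hence $G'$ is $A_n$ or $S_n$.
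\end{proof}

\begin{proof}[Proof of Corollary~\ref{factors}]
A general plane through $x$ meets $X$ in a smooth curve $C$, and corresponds to a general line in the target $\PP^{r-1}$ of the projection. By Bertini's theorem, the Galois closure of the projection remains irreducible over this line. Thus the projections of $X$ and of $C$ from $x$ have the same monodromy group $G$.

Write $C\to\PP^1$ as a composition of indecomposable coverings. Every composition factor of $G$ is a composition factor of the monodromy group of one of them. This follows by induction: the kernel of the action of $G$ on a system of minimal blocks is a subdirect product of normal subgroups of the groups induced on the blocks. By Theorem~\ref{plane}, we may take for $\mathcal E$ the set of composition factors of primitive groups of degree less than $n_0$.
\end{proof}

\begin{remark}
The same plane section shows that the first part of Theorem~\ref{plane} holds for smooth hypersurfaces of every dimension, with the same $n_0$, when factorizations are understood as chains of intermediate fields.
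\end{remark}

\section{Examples of smooth plane curves with prescribed monodromy}\label{seven}

It remains to prove the second part of Theorem~\ref{plane}.

\begin{prop}\label{examples}
Let $h$ be a rational function of degree $n\geq3$. Assume that $h$ is a polynomial, or that $h(y)=h_1(y)/y$ with $h_1$ a polynomial of degree $n$ and $h_1(0)\neq0$. Then the monodromy group of $h$ is that of a projection of a smooth plane curve of degree $n$ from a point outside it. It is also that of a projection of a smooth plane curve of degree $n+1$ from one of its points.
\end{prop}

\begin{proof}
In the first case take the closure of the curve $h(y)=p(t)$, with $\deg p=n$ or $n+1$. In the second take the closure of $h_1(y)=y\,p(t)$, with $\deg p=n-1$ or $n$. Choose $p$ so that its finite critical values differ from those of $h$. The affine curve is then smooth.

For the smaller value of $\deg p$, the curve has degree $n$ and meets the line at infinity in $n$ distinct points. None of them is the centre of the projection $(t,y)\mapsto t$. For the larger value, the curve has degree $n+1$ and passes through the centre, where the term $y^n$ makes it smooth. There is one further point at infinity in the second case, where the term $yt^n$ makes it smooth.

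Put $z=h(y)=p(t)$. The intersection of $\CC(t)$ with the Galois closure of $\CC(y)/\CC(z)$ is unramified over the affine $z$-line, so it is $\CC(z)$. Hence the projection has the same monodromy group as $h$.
\end{proof}

A general polynomial gives $S_n$. The polynomial $y^n$ gives the cyclic group, and the Chebyshev polynomial gives the dihedral group.

For $A_n$ we use Riemann's existence theorem, and the fact that a transitive group generated by $3$-cycles is alternating. If $n$ is odd, the product
$$(1\,2\,3)(3\,4\,5)\cdots(n-2\;\;n-1\;\;n)$$
is an $n$-cycle. Its factors are therefore the finite branch cycles of a polynomial with monodromy $A_n$. If $n$ is even, take the same product for $n-1$, and replace $(1\,2\,3)$ by $(1\,2\,n)(n\,2\,3)$. We obtain $n/2$ three-cycles that generate $A_n$ and whose product is an $(n-1)$-cycle. The corresponding covering has genus zero and poles of orders $n-1$ and $1$, so it has the form $h_1(y)/y$. This completes the proof of Theorem~\ref{plane}.

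\begin{example}
The group $M_{23}$ is the monodromy group of a polynomial of degree $23$~\cite{muller}, and $M_{24}$ is that of a rational function with poles of orders $23$ and $1$~\cite{adrianov}. By Proposition~\ref{examples}, both occur for smooth plane curves. So the restriction on $n$ in Theorem~\ref{plane} cannot be removed.
\end{example}

\end{document}
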